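\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Idem}{\mathsf{Idem}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{df}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Semicomplete vector fields]{Separatrices and Milnor numbers of semicomplete vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Ghys predicts that the second jet of a complete, or merely semicomplete, holomorphic vector field cannot vanish at an isolated zero. We prove this in every dimension for vector fields which become non-singular, in the logarithmic sense, after blowing up. This class contains the higher dimensional analogues of non-dicritical generalized curves. More precisely, we show that such a semicomplete vector field with Milnor number $\mu$ has at least $\mu-1$ separatrices along which it is conjugate to $u^2\partial_u$. When its linear part is zero, we prove that $\mu$ is the Euler characteristic of the variety of idempotents of its quadratic part. Thus $\mu$ is bounded in terms of the dimension, and it equals $2^n$ as soon as this variety has dimension at most one. The conjecture without the logarithmic hypothesis is not settled here.
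\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A holomorphic vector field on a compact complex manifold is complete, so its solutions are single valued functions of complex time. This last property passes to open subsets, and therefore makes sense for germs. It was isolated by Palais (\cite{Pa}), and its use in singularity theory, under the name of \emph{semicompleteness}, is due to Rebelo (\cite{Re}). In dimension one it forbids zeros of order three or more. Ghys asked whether the same is true in all dimensions: \emph{is the second jet of a semicomplete vector field non-zero at each isolated zero?}\\

The answer is positive when there is a separatrix, that is, an invariant curve through the zero. In dimension two a separatrix always exists by the theorem of Camacho and Sad (\cite{CS}). This is how Rebelo settled the question for surfaces, after which Ghys and Rebelo classified the possible germs (\cite{Re,GR}). From dimension three on there are vector fields without any separatrix (\cite{GL}), so this route is closed. Rebelo and Reis obtained a positive answer for compact threefolds carrying a second vector field (\cite{RR}). Guillot studied the homogeneous quadratic case (\cite{Gu}), and Hwang studied isolated zeros with vanishing linear part on projective manifolds (\cite{Hw}). It is not enough to look at the lowest order part of the vector field. That part is semicomplete, but its zeros need not be isolated, and $x^2y\,\partial_x$ is semicomplete of order three.

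In this paper we produce separatrices by counting them. We call a germ $V$ on $(\CC^n,0)$ \emph{logarithmically regular} if, on some modification of the origin with normal crossing exceptional divisor, it spans a subbundle of the logarithmic tangent bundle (Definition \ref{dreg}). For instance, this holds when $V$ has a non-dicritical desingularization with non-degenerate singular points. In the plane, these are the non-dicritical generalized curves of Camacho, Lins Neto and Sad (\cite{CLS}). The condition is determined by a finite jet, and it puts no bound on the dimension, on the order of $V$, or on the complexity of the modification.

For such a vector field, with Milnor number $\mu$, we write $\mu-1$ as a weighted count of the exceptional points at which $V$ is radial (Proposition \ref{pmilnor}). If $V$ is semicomplete, we show that every point which contributes has weight one and lies on an actual separatrix (Proposition \ref{pnormal}). There are then at least $\mu-1$ separatrices on which $V$ is conjugate to $u^2\partial_u$, and the second jet is not zero (Theorem \ref{tsep}).

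When the linear part of $V$ vanishes, the same trajectories can be counted a second time, on the ordinary blow-up of the origin. If $Q$ is the quadratic part of $V$, the comparison gives
$$\mu=\chi\big(\{c\in\CC^n \mid Q(c)+c=0\}\big)$$
(Theorem \ref{tquad}). Thus the quadratic part alone determines the Milnor number, even though it is not assumed to have an isolated zero. We deduce a bound on $\mu$ depending only on $n$, and a criterion for $Q$ to be non-degenerate (Corollary \ref{cbound}).

Our formula for the Milnor number is in the spirit of the formulas of \cite{CLS} in the plane, and of A'Campo's formula for functions (\cite{AC}). Our normal form extends those known on surfaces (\cite{GR,GuR}), and the integrality of its exponents is familiar from \cite{Gu}. We stress that we do not prove the conjecture of Ghys for all vector fields. Section \ref{sgeneral} describes what is left.\\

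\textbf{Conventions.} We assume $n\geq 2$. The letter $V$ denotes a holomorphic vector field defined near a closed ball $B\subset\CC^n$ centered at the origin, and whose only zero in $B$ is the origin. We shrink $B$ whenever needed. The Milnor number $\mu$ is the colength of the ideal generated by the components of $V$, and it is also the Poincar\'e--Hopf index of $V$. The symbol $\chi$ stands for the Euler characteristic with compact supports. The standard facts we use about it are listed in the Appendix.

\section{Vector fields and modifications}

This section introduces the two hypotheses of our theorems. It ends with a formula for the Milnor number, in which semicompleteness plays no role.

\subsection{Recollections on semicompleteness}

We use semicompleteness in the form of the univalence condition of \cite{Pa}. See \cite{Re} for the formulation in terms of semi-global flows.

\begin{df}\label{dsc}
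A holomorphic vector field $V$ on a complex manifold $U$ is \emph{semicomplete} if the following holds. For each smooth path $\tau:[0,1]\to\CC$ with $\tau(0)=\tau(1)$, and each solution $x:[0,1]\to U$ of
$$x'(r)=\tau'(r)\,V(x(r)),$$
we have $x(0)=x(1)$.
\end{df}

If $V$ is complete, with flow $\Phi$, then $x(r)=\Phi_{\tau(r)-\tau(0)}(x(0))$, so $V$ is semicomplete. The condition is inherited by open subsets. A germ is called semicomplete when one of its representatives is. In particular, the germ at any point of a vector field on a compact complex manifold is semicomplete.

\subsection{Logarithmically regular vector fields}\label{slog}

By a \emph{model} we mean the blow-up $\pi:X\to B$ of an ideal cosupported at the origin, such that $X$ is smooth and $E=\pi^{-1}(0)$ is a simple normal crossing divisor. The components $E_i$ of $E$ are projective manifolds, and $\pi$ identifies $X\setminus E$ with $B\setminus\{0\}$. We set $\T:=T_X(-\log E)$.

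The vector field $V$ is a meromorphic section of $\T$, whose zeros and poles lie in $E$. Let $D=\sum d_iE_i$, with $d_i\in\ZZ$, be a divisor such that $V$ defines a holomorphic section
$$\xi\in H^0(X,\T\otimes K),\qquad K:=\OO_X(-D).$$
At a point $q\in E$ we use \emph{adapted coordinates} $(z_1,\dots,z_m,y_1,\dots,y_{n-m})$, centered at $q$, in which $E=\{z_1\cdots z_m=0\}$. We number the components through $q$ accordingly and put $z^D=\prod z_j^{d_j}$. Then
\begin{equation}\label{eloc}
V=z^D\xi,\qquad \xi=\sum_j\alpha_j\,z_j\partial_{z_j}+\sum_l\beta_l\,\partial_{y_l},
\end{equation}
with $\alpha_j$ and $\beta_l$ holomorphic. The value $\xi(q)$ always means the value in the logarithmic tangent space, that is, the vector $(\alpha(q),\beta(q))$.

\begin{df}\label{dreg}
The vector field $V$ is \emph{logarithmically regular} if there are a model and a divisor $D$ for which $\xi$ vanishes nowhere. We then say that $(X,D)$ is a \emph{regular model} of $V$.
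\end{df}

On a regular model the foliation defined by $V$ usually still has singular points in the ordinary sense. They may be degenerate and non-isolated.\\

\noindent\textbf{Generalized curves.} Suppose that on some model $E$ is invariant, and that all the singular points of the saturated foliation have invertible linear part. Take for $\xi$ a local generator of this foliation. At a non-singular point we have $\beta(q)\neq0$. At a singular point the numbers $\alpha_j(q)$ are eigenvalues of the linear part, so they are non-zero. Hence $V$ is logarithmically regular. It is clearly enough to have one non-zero $\alpha_j(q)$ at each singular point.\\

\noindent\textbf{General members of linear systems.} Start from any model, and take $D$ such that $\T\otimes K$ is generated along $E$ by global sections. For example, one can take for $K$ a large power of the pull-back of the ideal which is blown up. As the rank $n$ exceeds $\dim E$, a general section has no zero on $E$. By Hartogs' theorem it comes from a vector field on the ball. We obtain logarithmically regular germs of arbitrarily high order, with any prescribed model.\\

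\noindent\textbf{Finite jets.} The constant vector fields of $\CC^n$ have poles of finite order along $E$. Therefore, adding terms of sufficiently high order to $V$ does not change the restriction of $\xi$ to $E$. If $V$ is logarithmically regular, so is every germ with the same $k$-jet, for $k$ large.

\subsection{The Milnor number}

Let $\T_i$ be the tangent bundle of $E_i$, logarithmic along its intersections with the other components of $E$. There is a canonical exact sequence
\begin{equation}\label{eres}
0\longrightarrow\OO_{E_i}\longrightarrow\T|_{E_i}\longrightarrow\T_i\longrightarrow0,
\end{equation}
where the first map sends $1$ to $z_i\partial_{z_i}$.

\begin{df}\label{drad}
Let $s_i$ be the section of $\T_i\otimes K$ induced by $\xi$. The \emph{radial locus} $R_i\subset E_i$ is the zero scheme of $s_i$. We write $R_i^\circ$ for the part of $R_i$ which lies on no other component of $E$.
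\end{df}

\begin{prop}\label{pmilnor}
On a regular model of $V$ we have
$$\mu-1=\sum_i d_i\int_{E_i}c_{n-1}(\T_i\otimes K).$$
\end{prop}

\textit{Proof.} Embed $B$ in $\PP^n$. An ideal cosupported at the origin is algebraic, so $X$ is contained in a blow-up $\overline X$ of $\PP^n$. The bundles $\T$ and $K$ extend to $\overline X$ by the same formulas. Outside $E$, the bundle $\T\otimes K$ is identified with $T_{\PP^n}$, and $\xi$ with $V$.

Extend $V$ from $B$ to a continuous vector field on $\PP^n$ with finitely many zeros, and let $\iota$ be the sum of its indices outside $B$. This also extends $\xi$ to a section of $\T\otimes K$ on $\overline X$, which has no zero on $X$. We get
$$n+1=\mu+\iota,\qquad \int_{\overline X}c_n(\T\otimes K)=\iota.$$
By the logarithmic Gauss--Bonnet formula (see Appendix), the integral of $c_n(\T)$ is $\chi(\PP^n\setminus\{0\})=n$. Since $c_1(K)=-D$, it follows that
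$$\mu-1=\int_{\overline X}\big(c_n(\T)-c_n(\T\otimes K)\big)
=\sum_i d_i\int_{E_i}\sum_{j=1}^{n}c_{n-j}(\T)\,c_1(K)^{j-1}.$$
By \eqref{eres}, the bundles $\T|_{E_i}$ and $\T_i$ have the same Chern classes. As $\T_i$ has rank $n-1$, the inner sum restricts on $E_i$ to $c_{n-1}(\T_i\otimes K)$. \hfill$\Box$\\

\begin{rmk}\emph{If $\mu>1$, the proposition shows that $R_i$ is non-empty for some $i$ with $d_i\neq0$. This does not yet give a separatrix. For $\xi=z\partial_z+(y+z)\partial_y$ the origin is radial, but the only invariant curve through it is the divisor $\{z=0\}$.}
\end{rmk}

\section{Trajectories of semicomplete vector fields}

From now on $V$ is semicomplete. We first find a normal form for $V$ at certain points of the exceptional divisor. We then use it to describe the trajectories ending at these points, and to evaluate the integrals of Proposition \ref{pmilnor}. In the first two subsections, $(X,D)$ is any pair as in Section \ref{slog}, and $\xi$ is allowed to have zeros.

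\subsection{The normal form at a polar point}

\begin{df}\label{dpol}
A point $q\in E$ is \emph{polar} if, in the notation of \eqref{eloc},
$$\beta(q)=0,\qquad \alpha(q)=\lambda a,$$
where $\lambda\in\CC^*$ and $a=(a_1,\dots,a_m)$ is a vector of non-negative integers with greatest common divisor $1$, such that
$$\delta:=\sum_j a_jd_j\neq0.$$
We call $a$ the \emph{type} of $q$.
\end{df}

\begin{prop}\label{pnormal}
Let $q$ be a polar point of type $a$. Then $\delta=1$, and there are adapted coordinates at $q$ and integers $k_l$ such that
$$V=-z^D\Big(\sum_ja_j\,z_j\partial_{z_j}+\sum_lk_l\,y_l\partial_{y_l}\Big).$$
\end{prop}

\textit{Proof.} Put $g=z^D$. The function $h=\delta^{-1}\sum d_j\alpha_j$ takes the value $\lambda$ at $q$, so it is a unit. Setting $\eta=\xi/h$, we have
$$V=gh\,\eta,\qquad \eta(g)=\delta g.$$
As an ordinary vector field, $\eta$ vanishes at $q$. Hence its flow $\psi_\sigma(x)$ is defined for $|\sigma|\leq20$ and all $x$ close enough to $q$. This flow preserves $E$ and its complement. Define
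$$F(x,\sigma)=\int_0^\sigma\frac{e^{-\delta\rho}}{h(\psi_\rho(x))}\,d\rho,
\qquad T(x,\sigma)=\frac{F(x,\sigma)}{g(x)}.$$
The function $F$ is holomorphic, also along $E$. For $x\notin E$, the function $T$ measures the time of $V$ along the flow of $\eta$:
\begin{equation}\label{etime}
\begin{gathered}
\partial_\sigma\psi_\sigma(x)=\partial_\sigma T(x,\sigma)\cdot V(\psi_\sigma(x)),\\
T(x,\rho+\sigma)=T(x,\rho)+T(\psi_\rho(x),\sigma).
\end{gathered}
\end{equation}

\textsf{Step 1: a period.} The function $F(q,\sigma)=(1-e^{-\delta\sigma})/(\delta\lambda)$ has a simple zero at $\sigma_0=2\pi i/\delta$. By the implicit function theorem, there is a unique holomorphic function $p$ near $q$ with $p(q)=\sigma_0$ and $F(x,p(x))=0$. For $x\notin E$, apply Definition \ref{dsc} to the closed path $\tau(r)=T(x,rp(x))$. We obtain
$$\psi_{p(x)}(x)=x.$$
By continuity this holds for all $x$ near $q$. As $\eta$ vanishes at $q$, differentiating shows that the differential of $\psi_{\sigma_0}$ at $q$ is the identity. This differential multiplies $dz_j$ by $e^{\sigma_0a_j}$. So $\delta$ divides every $a_j$, and $\delta=\pm1$.

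By \eqref{etime}, the function $T(x,\cdot)$ has period $p(x)$. Therefore
$$T(\psi_\rho(x),p(x))=T(x,\rho+p(x))-T(x,\rho)=0.$$
The uniqueness of $p$ then gives $p(\psi_\rho(x))=p(x)$ for small $\rho$.

\textsf{Step 2: a time function.} For $x\notin E$ we set
$$\theta(x)=-\int_0^1T(x,rp(x))\,dr.$$
The mean of a periodic holomorphic function over a period does not depend on the starting point. Together with \eqref{etime}, this gives $\theta(\psi_\rho(x))=\theta(x)+T(x,\rho)$, which means that
$$V(\theta)=1.$$
Moreover, $g\theta=-\int_0^1F(x,rp(x))\,dr$ is holomorphic, and its value at $q$ is $-1/(\delta\lambda)$.

\textsf{Step 3: linearization.} Consider
$$\zeta:=-\delta\theta V=-\delta\,(g\theta)\,h\,\eta.$$
This vector field is holomorphic and tangent to $E$, and it has the same linear part at $q$ as $\eta$. It satisfies $\zeta(\theta)=-\delta\theta$. So, for its flow $\varphi_\sigma$ and for $x\notin E$,
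$$\partial_\sigma\varphi_\sigma(x)=\partial_\sigma\big(e^{-\delta\sigma}\theta(x)\big)\cdot V(\varphi_\sigma(x)).$$
Definition \ref{dsc}, applied to $\tau(r)=e^{-2\pi i\delta r}\theta(x)$, shows that $\varphi_{2\pi i}$ is the identity near $q$. In particular, the linear part of $\zeta$ is diagonalizable with integer eigenvalues.

The covector $dz_j$ at $q$ is an eigenvector, with eigenvalue $a_j$. After replacing the $y_l$ by linear combinations of the coordinates, we may assume that $dy_l$ is also an eigenvector, with eigenvalue $k_l\in\ZZ$. Now replace each coordinate $f$, of eigenvalue $k$, by its average
$$\int_0^1e^{-2\pi ikr}\,f\circ\varphi_{2\pi ir}\,dr.$$
This does not change its differential at $q$, and it makes it an eigenfunction of $\zeta$. Since $\{z_j=0\}$ is invariant, $z_j$ is only multiplied by a unit. We thus have adapted coordinates in which
$$\zeta=\sum_ja_j\,z_j\partial_{z_j}+\sum_lk_l\,y_l\partial_{y_l}.$$
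In these coordinates $w=z^D\theta$ is a unit, and $\zeta(w)=0$. Replacing $z_j$ by $z_jw^{-\delta a_j}$ keeps the expression of $\zeta$. As $\delta^2=1$, it also yields $z^D=1/\theta$. Hence $V=-\delta z^D\zeta$.

\textsf{Step 4: the sign.} Suppose that $\delta=-1$. Take small non-zero numbers $c_j$, and consider the arc $z_j=c_jv^{a_j}$, $y=0$. Along it, $V$ equals $c^D\partial_v$. Its image $x(v)$ in $B$ is thus a holomorphic solution of $x'=c^{-D}V(x)$. Some $a_j$ is positive, so $x(0)=0$. By uniqueness of solutions, $x$ is identically zero. This is absurd, because the arc is not contained in $E$. So $\delta=1$. \hfill$\Box$

\subsection{Trajectories with a given center}

We are interested in the solutions of $V$ which tend to the origin when the time $t$ tends to infinity, and which are power series in $u=1/t$.

\begin{df}\label{dtraj}
A \emph{trajectory} of $V$ is a non-zero formal arc $\gamma\in(u\CC[[u]])^n$ such that
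$$-u^2\gamma'(u)=V(\gamma(u)).$$
It lifts uniquely to a formal arc $\widetilde\gamma$ in $X$. The point $\widetilde\gamma(0)\in E$ is its \emph{center}.
\end{df}

\begin{lem}\label{ltraj}
Let $q$ be a point lying on exactly $m\geq 1$ components of $E$, and assume that $\xi(q)\neq0$.
\begin{enumerate}
\item The point $q$ is the center of a trajectory if and only if it is polar, of a type $a$ with all $a_j>0$.
\item In this case the trajectories with center $q$ are convergent. They are parametrized bijectively by $(\CC^*)^{m-1}\times\CC^{e}$ for some $e$, and their Taylor coefficients are regular functions of the parameters.
\end{enumerate}
\end{lem}

\textit{Proof.} Let $\gamma$ have center $q$, and let $a_j\geq1$ be the order of $z_j(\widetilde\gamma)$. In the frame $(z_j\partial_{z_j},\partial_{y_l})$, the vector $u\widetilde\gamma'$ is $(a,0)+O(u)$. The equation of trajectories reads
$$-u\cdot\big((a,0)+O(u)\big)=z^D(\widetilde\gamma)\cdot\big(\xi(q)+O(u)\big).$$
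Comparing orders gives $\sum a_jd_j=1$, so the $a_j$ have greatest common divisor $1$. Comparing leading terms shows that $q$ is polar of type $a$.

Conversely, let $q$ be polar with all $a_j>0$, and take the coordinates of Proposition \ref{pnormal}. In them $V(1/z^D)=1$. A trajectory with center $q$ therefore satisfies $1/z^D(\widetilde\gamma)=1/u+s$ for a unique $s\in\CC$. In the variable $v=u/(1+su)$, its equation becomes
$$z^D=v,\qquad v\,\frac{dz_j}{dv}=a_jz_j,\qquad v\,\frac{dy_l}{dv}=k_ly_l.$$
The solutions centered at $q$ are exactly
\begin{equation}\label{eparam}
z_j=c_jv^{a_j},\qquad y_l=b_lv^{k_l},
\end{equation}
with $\prod c_j^{d_j}=1$, and with $b_l=0$ whenever $k_l\leq0$. Each choice of $(c,b,s)$ gives a trajectory, and distinct choices give distinct trajectories. The vector $(d_j)$ is primitive because $\sum a_jd_j=1$, so $c$ runs over a torus of dimension $m-1$. The last assertion follows by substituting \eqref{eparam} in the Taylor series of $\pi$. \hfill$\Box$

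\subsection{The radial loci}

We now return to a regular model, and we put
$$R^\circ:=\coprod_{d_i\neq0}R_i^\circ.$$
This is precisely the set of polar points which lie on a single component of $E$.

\begin{prop}\label{pcount}
On a regular model of the semicomplete vector field $V$, we have
$$\chi(R^\circ)=\mu-1.$$
\end{prop}

\textit{Proof.} By Proposition \ref{pmilnor}, it is enough to prove that
$$d_i\int_{E_i}c_{n-1}(\T_i\otimes K)=\chi(R_i^\circ)$$
for each $i$ with $d_i\neq0$. Both sides vanish when $R_i$ is empty.

Otherwise let $q\in R_i$. Since $\xi(q)$ is a non-zero multiple of $z_i\partial_{z_i}$, the point $q$ is polar, with $a_i=1$ and $a_j=0$ for $j\neq i$. Proposition \ref{pnormal} shows that $d_i=1$. It also provides adapted coordinates in which $s_i=-\sum k_ly_l\partial_{y_l}$. Near $q$, the scheme $R_i$ is thus cut out in $E_i$ by the coordinates $y_l$ with $k_l\neq0$. So it is smooth, and the other components of $E$ induce on it a normal crossing divisor $\partial R_i$, whose complement is $R_i^\circ$.

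Let $N$ be the normal bundle of $R_i$ in $E_i$. We have an exact sequence
$$0\longrightarrow T_{R_i}(-\log\partial R_i)\longrightarrow\T_i|_{R_i}\longrightarrow N\longrightarrow0.$$
Along $R_i$, the section $\xi$ takes its values in the subbundle $\OO\otimes K$ coming from \eqref{eres}. As it does not vanish, it trivializes $K|_{R_i}$. The derivative of $s_i$ is then a map $N\to\T_i|_{R_i}$. Its composition with the projection to $N$ is invertible, since its eigenvalues are the non-zero $k_l$. The cokernel of this derivative is therefore isomorphic to $T_{R_i}(-\log\partial R_i)$. The excess intersection formula and the logarithmic Gauss--Bonnet formula, applied on each component of $R_i$, now give
$$\int_{E_i}c_{n-1}(\T_i\otimes K)=\int_{R_i}c_{top}\big(T_{R_i}(-\log\partial R_i)\big)=\chi(R_i^\circ).$$
\hfill$\Box$

\section{Applications}

We can now draw conclusions whose statements no longer refer to a particular model.

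\subsection{Separatrices and the second jet}

\begin{thm}\label{tsep}
Let $V$ be a semicomplete and logarithmically regular vector field on $(\CC^n,0)$, with an isolated zero of Milnor number $\mu$.
\begin{enumerate}
\item There are at least $\mu-1$ irreducible separatrices on whose normalization $V$ is conjugate to $u^2\partial_u$.
\item The second jet of $V$ at the origin is not zero.
\end{enumerate}
\end{thm}

\textit{Proof.} By Proposition \ref{pcount}, the set $R^\circ$ is either infinite, or finite with $\mu-1$ elements. By Lemma \ref{ltraj}, each of its points is the center of a convergent trajectory $\gamma$. By \eqref{eparam}, the lift of $\gamma$ is an embedded disc transverse to $E$. As $\pi$ is injective outside $E$, the arc $\gamma$ is the normalization of a separatrix. On it $V$ equals $-u^2\partial_u$, and the sign is removed by changing $u$ into $-u$. Distinct centers give distinct separatrices, and this proves (1).

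Suppose that the second jet is zero. Then $\mu>1$, so there is a trajectory $\gamma$, say of order $k\geq1$. The series $u^2\gamma'$ has order $k+1$, while $V(\gamma)$ has order at least $3k$. This is a contradiction. \hfill$\Box$\\

The theorem applies in particular to every logarithmically regular isolated zero of a holomorphic vector field on a compact complex manifold. No K\"ahler or algebraicity assumption is needed.

\subsection{The quadratic part}

Assume that the linear part of $V$ is zero, and let $Q:\CC^n\to\CC^n$ be its quadratic part. We set
$$\Idem(Q):=\{c\in\CC^n\mid Q(c)+c=0\},$$
with its reduced structure. This is the variety of idempotents of the commutative, not necessarily associative, algebra whose squaring map is $-Q$.

\begin{thm}\label{tquad}
Let $V$ be a semicomplete and logarithmically regular vector field on $(\CC^n,0)$, with an isolated zero and with zero linear part. Then
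$$\mu=\chi(\Idem(Q)).$$
\end{thm}

\textit{Proof.} Let $\A$ be the set of all trajectories of $V$, and put $I=\Idem(Q)\setminus\{0\}$. We will make $\A$ into a variety and compute its Euler characteristic in two ways.

\textsf{The blow-up of the origin.} If $\gamma=\sum\gamma_ku^k$ is a trajectory of order $k$, then $k+1\geq2k$. So $k=1$, and the coefficient of $u^2$ in the equation shows that $\gamma_1\in I$. This defines a map
$$\ell:\A\longrightarrow I,\qquad\gamma\longmapsto\gamma_1.$$

Consider the ordinary blow-up of the origin, with exceptional divisor $\PP^{n-1}$. Since $V$ has order at least two, we may take for $D$ this divisor, with multiplicity one. Let $c\in I$. Choose linear coordinates with $c=(1,0,\dots,0)$, and use the chart $x=(z,zy_2,\dots,zy_n)$. Along $z=0$ we have
$$\xi=Q_1(1,y)\,z\partial_z+\sum_{l\geq2}\big(Q_l(1,y)-y_lQ_1(1,y)\big)\,\partial_{y_l}.$$
Its value at the point $[c]$ is $-z\partial_z$, so this point is polar. A line through the origin contains at most one point of $I$. Hence $\ell^{-1}(c)$ is the set of trajectories with center $[c]$. By Lemma \ref{ltraj}, it is parametrized by an affine space.

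The same formula identifies the integers $k_l$ of Proposition \ref{pnormal} at $[c]$: the eigenvalues of $-dQ_c$ on $\CC^n/\CC c$ are the numbers $k_l+1$. The remaining eigenvalue of $-dQ_c$ is $2$, by Euler's identity. Thus the coefficients of the characteristic polynomial of $dQ_c$ are regular functions on $I$ with integer values, and so they take finitely many values. Consequently there is an integer $M\geq2$ such that $k+dQ_c$ is invertible for all $k>M$ and all $c\in I$.

\textsf{The variety of trajectories.} For $k\geq2$, the coefficient of $u^{k+1}$ in the equation of trajectories has the form
$$(k+dQ_{\gamma_1})\,\gamma_k=P_k(\gamma_1,\dots,\gamma_{k-1}),$$
where $P_k$ is a polynomial map. For $k>M$ this equation determines $\gamma_k$ and imposes no condition. So $\A$ is identified with the reduced variety of those $(\gamma_1,\dots,\gamma_M)$ which satisfy $\gamma_1\in I$ and the equations with $2\leq k\leq M$. Every $\gamma_k$ is a regular function on it.

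For this structure $\ell$ is a morphism, and the parametrizations of Lemma \ref{ltraj} are injective morphisms to $\A$. Each fiber of $\ell$ is the bijective image of an affine space, so it has Euler characteristic $1$. We conclude that
\begin{equation}\label{efirst}
\chi(\A)=\chi(I)=\chi(\Idem(Q))-1.
\end{equation}

\textsf{The regular model.} Let now $(X,D)$ be a regular model, and let $\kappa:\A\to E$ send a trajectory to its center. We check that $\kappa$ is constructible. The space $X$ is the blow-up of an ideal $(f_0,\dots,f_r)$, which contains some power $\mathfrak m^N$ of the maximal ideal. As $\gamma_1\neq0$, the least order $o(\gamma)$ of the series $f_j(\gamma)$ is at most $N$. The point $\kappa(\gamma)\in E\subset\PP^r$ is given by the coefficients of $u^{o(\gamma)}$ in these series. So $\kappa$ is a morphism on each of the finitely many locally closed sets on which $o$ is constant.

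On a regular model, Lemma \ref{ltraj} applies at every point of $E$. Over a point of $R^\circ$, the fiber of $\kappa$ is the bijective image of an affine space. Over any other point it is either empty, or the bijective image of $(\CC^*)^{m-1}\times\CC^e$ with $m\geq2$. In both of these cases its Euler characteristic is zero. Hence, by Proposition \ref{pcount},
$$\chi(\A)=\chi(R^\circ)=\mu-1.$$
Together with \eqref{efirst}, this proves the theorem. \hfill$\Box$\\

\begin{cor}\label{cbound}
Keep the hypotheses of Theorem \ref{tquad}.
\begin{enumerate}
\item We have $2^n\leq\mu\leq2\cdot3^{2n-1}$.
\item If $\dim\Idem(Q)\leq1$, then $\mu=2^n$ and the origin is the only zero of $Q$.
\end{enumerate}
\end{cor}

\textit{Proof.} The components of $V$ have order at least two. Therefore $\mu\geq2^n$, with equality if and only if the origin is the only zero of $Q$ (\cite[\S 12.4]{Fu}). The upper bound in (1) is Milnor's bound (\cite{Mi}) for the sum of the Betti numbers of a subset of $\mathbb R^{2n}$ defined by equations of degree at most two.

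By B\'ezout's theorem (\cite[\S 12.3]{Fu}), the variety $\Idem(Q)$ has at most $2^n$ irreducible components. An affine variety of dimension at most one has no cohomology above degree one, so its Euler characteristic is at most its number of components. Under the assumption of (2), Theorem \ref{tquad} thus gives $\mu\leq2^n$, and we are in the case of equality. \hfill$\Box$\\

\noindent\textbf{Two examples.} For $V=-\sum x_j^2\partial_{x_j}$, which is complete on $(\PP^1)^n$, we have $\Idem(Q)=\{0,1\}^n$, in agreement with $\mu=2^n$.

Next, let $Q(x)=-x^2$ on the space of $k\times k$ matrices, with $k\geq2$ and $n=k^2$. This vector field is semicomplete, since its flow is $x(1+tx)^{-1}$, and its zeros are not isolated. The idempotents of rank $j$ form an affine bundle over a Grassmannian, so
$$\chi(\Idem(Q))=\sum_j\binom kj=2^k<2^n.$$
Hence no choice of higher order terms turns $Q$ into a semicomplete and logarithmically regular vector field with an isolated zero. This obstruction is invisible to the usual test, which only asks that the lowest order part be semicomplete.

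\subsection{The general case}\label{sgeneral}

By Theorem \ref{tsep}, a counterexample to the conjecture of Ghys must have a zero of $\xi$ on every model. The simplest such zero is a saddle-node whose weak direction is transverse to the divisor, as in
$$\xi=z^2\partial_z+(y-z)\,\partial_y,\qquad E=\{z=0\}.$$
Points of this kind add a term to the formula of Proposition \ref{pmilnor}. The corresponding formal separatrix may diverge, as it does in this example, and the proof of Proposition \ref{pnormal} does not apply there. We do not know how to control these terms in general, and our results say nothing about vector fields for which they cannot be avoided.

\section{Appendix: Euler characteristics and Chern numbers}

For convenience, here are the three standard facts used above.\\

The Euler characteristic with compact supports is additive on constructible subsets of complex algebraic varieties. For a variety it agrees with the ordinary Euler characteristic. Let $f:Y\to Z$ be a map which is a morphism on each piece of a finite partition of $Y$ into locally closed subsets. Then the function $z\mapsto\chi(f^{-1}(z))$ is constructible, and
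$$\chi(Y)=\sum_{k\in\ZZ}k\cdot\chi\big(\{z\in Z\mid\chi(f^{-1}(z))=k\}\big)$$
(see \cite[\S 4.1]{Di}). In particular, an injective morphism identifies the Euler characteristic of its source with that of its image.\\

If $\Delta$ is a simple normal crossing divisor on a projective manifold $Y$ of dimension $d$, the \emph{logarithmic Gauss--Bonnet formula} states that
$$\int_Yc_d\big(T_Y(-\log\Delta)\big)=\chi(Y\setminus\Delta).$$
It follows from the usual formula by induction on the number of components. Indeed, adding a component $H$ to $\Delta$ divides the total Chern class by $1+H$. By the analogue of \eqref{eres}, this lowers the left hand side by $\int_Hc_{d-1}(T_H(-\log\Delta|_H))$, which is $\chi(H\setminus\Delta)$.\\

Finally, let $s$ be a section of a vector bundle $\mathcal E$ of rank $d$ on $Y$. Assume that its zero scheme $R$ is smooth, with normal bundle $N$. The derivative of $s$ embeds $N$ in $\mathcal E|_R$, and the \emph{excess intersection formula} (\cite[\S 6.3, \S 14.1]{Fu}) states that
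$$\int_Yc_d(\mathcal E)=\int_Rc_{top}(\mathcal E|_R/N),$$
where the right hand side is summed over the components of $R$.

\begin{thebibliography}{GuR12}

\bibitem[A'C75]{AC} N. A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. 50 (1975), 233--248.

\bibitem[CLS84]{CLS} C. Camacho, A. Lins Neto and P. Sad, \emph{Topological invariants and equidesingularization for holomorphic vector fields}, J. Differential Geom. 20 (1984), 143--174.

\bibitem[CS82]{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982), 579--595.

\bibitem[Dim04]{Di} A. Dimca, \emph{Sheaves in topology}, Universitext, Springer, 2004.

\bibitem[Ful98]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GhR97]{GR} \'E. Ghys and J. C. Rebelo, \emph{Singularit\'es des flots holomorphes II}, Ann. Inst. Fourier 47 (1997), 1117--1174.

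\bibitem[GL92]{GL} X. G\'omez-Mont and I. Luengo, \emph{Germs of holomorphic vector fields in $\CC^3$ without a separatrix}, Invent. Math. 109 (1992), 211--219.

\bibitem[Gui06]{Gu} A. Guillot, \emph{Semicompleteness of homogeneous quadratic vector fields}, Ann. Inst. Fourier 56 (2006), 1583--1615.

\bibitem[GuR12]{GuR} A. Guillot and J. C. Rebelo, \emph{Semicomplete meromorphic vector fields on complex surfaces}, J. Reine Angew. Math. 667 (2012), 27--65.

\bibitem[Hwa96]{Hw} J.-M. Hwang, \emph{Holomorphic vector fields with totally degenerate zeroes}, Osaka J. Math. 33 (1996).

\bibitem[Mil64]{Mi} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. 15 (1964), 275--280.

\bibitem[Pal57]{Pa} R. S. Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. 22 (1957).

\bibitem[Reb96]{Re} J. C. Rebelo, \emph{Singularit\'es des flots holomorphes}, Ann. Inst. Fourier 46 (1996), 411--428.

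\bibitem[RR]{RR} J. C. Rebelo and H. Reis, \emph{2-dimensional Lie algebras and separatrices for vector fields on $(\CC^3,0)$}, preprint.

\end{thebibliography}

\end{document}
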